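\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\diam}{diam}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Hom}{\mathrm{H}}
\newcommand{\tr}{\pitchfork}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ip}[1]{\medskip\noindent\emph{#1.}\ }

\title[Normal closures of large powers]{Normal closures of large powers in mapping class groups are homologically right-angled}
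\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay--Mangahas--Margalit proved that large powers of finitely many independent Dehn twists and (partial) pseudo-Anosov mapping classes, each normal in its elementary closure, normally generate a right-angled Artin group when the supports satisfy a restrictive overlapping condition. We describe the normal closure, in any subgroup of the mapping class group, with no condition on the position of the supports. It has the presentation of a right-angled Artin group up to conjugating elements, it has the homology and the cohomology ring of that group, and it is residually torsion-free nilpotent. It is isomorphic to that group when the disjointness graph has no induced path on four vertices, which includes the overlapping case. As an application, suitable powers of any finite set of mapping classes normally generate a residually torsion-free nilpotent group.
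\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the normal subgroup generated by large powers of finitely many mapping classes. Such a subgroup is known to be a right-angled Artin group for some choices of supports, and known not to be one for others. Our goal is a structure theorem that holds for all choices.

\subsection{Overview}
Large powers of finitely many independent mapping classes with connected supports generate a right-angled Artin group, under a mild irredundancy hypothesis \cite{Kob}. Normal closures are more delicate. Dahmani--Guirardel--Osin \cite{DGO} showed that a suitable power of a pseudo-Anosov mapping class has free normal closure. Clay--Mangahas--Margalit \cite[Theorem 1.1]{CMM} extended this to Dehn twists and partial pseudo-Anosov mapping classes. They require the supports to assemble into subsurfaces, any two distinct translates of which overlap component by component. The normal closure is then a free product of direct products of free groups.

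For the full mapping class group, this hypothesis excludes small supports as well as nested ones. It cannot simply be deleted: if a mapping class has small enough support, then its normal closure is not even abstractly commensurable with a right-angled Artin group \cite[Corollary 1.4]{BM}; see also \cite{CLM}. We show that the failure is confined to certain conjugating elements in the relators. Informally:
\begin{quote}
\emph{However the supports are placed, the normal closure of large powers is a right-angled Artin group as far as homology can detect.}
\end{quote}

\subsection{Statement of the main result}
Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures and $b$ boundary components, where $3g-3+p+b\geq 1$. Let $G$ be any subgroup of $\Mod(S)$. For $\F\subseteq G$ we write $\F^{(n)}$ for the set of $n$th powers of its elements and $\ncl{\F}_G$ for its normal closure in $G$. The right-angled Artin group on a graph $\Gamma$ is $A_\Gamma$.

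\ip{Axes}
A mapping class $f$ has \emph{connected support} if it is a nontrivial power of a Dehn twist about an essential nonperipheral curve, or if it is supported on a connected subsurface $Y$, possibly $S$, and is pseudo-Anosov there. Its \emph{axis} $a(f)$ is the curve in the first case. In the second case it is the subsurface $Y$ together with the unordered pair of invariant projective measured foliations. We denote the support of an axis $a$ by $Y_a$; for a curve this is an annulus.

\ip{Independence and the NEC condition}
A set of elements of $G$ with connected supports is \emph{$G$--independent} if their axes lie in distinct $G$--orbits. Such an element $f$ is \emph{NEC in $G$} if $\grp f$ is normal in $\Stab_G(a(f))$. Both notions come from \cite{CMM}. There, normality is requested only after collapsing $\partial Y$ to punctures. The form given here is the one that is needed, already in the overlapping case; see Section~\ref{sec:limits}.

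\ip{The disjointness graph}
Given $\F$, let $\Delta$ be the graph whose vertices are the $G$--translates of the axes of the elements of $\F$. Two distinct vertices are adjacent if their supports can be realized disjointly. For $H\leqslant G$, the vertices of $\Delta/H$ are the $H$--orbits, and two orbits are adjacent if they have adjacent representatives.

\begin{theorem}\label{thm:main}
Let $G\leqslant\Mod(S)$, and let $\F\subseteq G$ be a finite, $G$--independent set of mapping classes that have connected support and are NEC in $G$. There is an $N>0$, depending on $\F$ but not on $G$, with the following property. Let $n\geq N$, let $H=\ncl{\F^{(n)}}_G$, and let $\Gamma=\Delta/H$. Then $\Gamma$ has no loops, and the following hold.
\begin{enumerate}
\item The vertices $v$ of $\Gamma$ can be well-ordered so that
\[
H=\big\langle\, t_v \ \big|\ [\,t_v,\ g_{uv}t_ug_{uv}^{-1}\,]=1 \text{ for each edge } \{u,v\} \text{ of }\Gamma\text{ with } u<v \,\big\rangle .
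\]
Each $t_v$ is a $G$--conjugate of an element of $\F^{(n)}$, and $g_{uv}$ is a word in the generators preceding $t_v$.
\item The natural map $\Hom_*(H;\Z)\to\bigwedge^* H^{\ab}$ is injective. Its image is spanned by the products $t_{v_1}\wedge\dots\wedge t_{v_k}$ for which $\{v_1,\dots,v_k\}$ is a clique of $\Gamma$. In particular, $H$ and $A_\Gamma$ have isomorphic integral homology groups and isomorphic integral cohomology rings.
\item The group $H$ is residually torsion-free nilpotent.
\item If $\Delta$ has no induced path on four vertices, then $H\cong A_\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{First examples}
\begin{enumerate}
\item Under the overlapping hypothesis of \cite{CMM}, the graph $\Delta$ is a disjoint union of complete multipartite graphs. Part (4) applies and gives the decomposition found there.
\item The group $H$ is free if and only if $\Delta$ has no edges. This allows nested supports. For instance, take $S$ closed and $G=\Mod(S)$, and let $\F$ consist of an NEC pseudo-Anosov element of $S$ and an NEC pseudo-Anosov element of the complement of a nonseparating curve.
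\item Let $S$ be closed of large genus, let $G=\Mod(S)$, and let $\F$ consist of an NEC pseudo-Anosov element of a one-holed torus. Then (1)--(3) hold, but $H$ is not a right-angled Artin group \cite{BM}. So the elements $g_{uv}$ cannot be eliminated in general.
\end{enumerate}

\subsection{Application: arbitrary mapping classes}
Part (3) passes to subgroups, and this lets us drop every hypothesis on $\F$ except finiteness.

\begin{corollary}\label{cor:any}
Suppose $\partial S=\emptyset$, and let $\F$ be any finite subset of $\Mod(S)$. There is an $N>0$ such that $\ncl{\F^{(n)}}_{\Mod(S)}$ is residually torsion-free nilpotent, hence bi-orderable, for every multiple $n$ of $N$.
\end{corollary}

Part (2) does not extend in this way: in Section~\ref{sec:limits} we show that it fails for disconnected supports. We also give a negative answer there, when $4$ divides $g$, to the question from \cite{CMM} of whether the square of a Dehn twist of genus $g/2$ has free normal closure. We do not determine exactly when $H\cong A_\Gamma$, and we do not know whether $H$ always embeds in a right-angled Artin group.

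\subsection{Windmills and spinning families}
Theorem~\ref{thm:main} rests on a statement about groups acting on \emph{projection systems}, defined in Section~\ref{sec:systems}. Roughly, a spinning family is a set $W$ of vertices carrying cyclic groups of large rotations. A windmill builds the group they generate one generator at a time, each step being an HNN extension that centralizes a subgroup. Reducibility is a Greendlinger property.

\begin{theorem}\label{thm:spin}
Consider a projection system with constants $\xi$ and $\theta$. Let $K\geq 11\theta$ and $L=3^{\xi+1}K$. Every $L$--spinning family $W$ is $K$--reducible and has a windmill. For any $o\in W$, the windmill can be chosen to have $W\cap\lk(o)$ and $W\cap\st(o)$ as consecutive terms.
\end{theorem}

\ip{Connection to the work of Dahmani}
Windmills appear in \cite{DGO} for hyperbolic spaces, and in \cite{CMM} for the projection complexes of Bestvina--Bromberg--Fujiwara \cite{BBF}. The closest earlier work with commuting rotations is that of Dahmani \cite{Dah}. He showed, through successive amalgams, that a ``composite rotating family'' preserving a finite coloring generates a group with a presentation by commutators of conjugates of generators. He applied this to sufficiently divisible powers of Dehn twists. Theorem~\ref{thm:main}(1) is a presentation of the same kind. It allows partial pseudo-Anosov elements and has exactly one relator for each edge of $\Gamma$.

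Our axioms on projections are essentially Dahmani's, and the technique of bending a path at a large angle is taken from Dahmani--Hagen--Sisto \cite{DHS}. The new ingredient, which replaces the coloring, is a length function with well-ordered values that bending cannot increase. Since this is an exact inequality, errors do not accumulate. The windmill can then be started at any link, and this yields the retractions behind Theorem~\ref{thm:main}(3).

\subsection{Outline of the paper}
Section~\ref{sec:systems} sets up projection systems, and Section~\ref{sec:spin} proves Theorem~\ref{thm:spin}. In Section~\ref{sec:algebra} we derive the four conclusions of Theorem~\ref{thm:main} for an abstract spinning family. Section~\ref{sec:mcg} constructs a projection system for the mapping class group, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:apps} contains the proof of Corollary~\ref{cor:any} and the counterexamples.

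\section{Projection systems}\label{sec:systems}

\subsection{The definition}
Let a group $\G$ act on a countable simple graph $\A$. We identify a set of vertices with the subgraph it induces. The set of neighbors of $x$ is $\lk(x)$, and $\st(x)=\lk(x)\cup\{x\}$. We write $x\tr y$ if $y\notin\st(x)$. Assume that cliques have at most $\xi$ vertices and that for each $x$ there is a $y$ with $x\tr y$.

Suppose that each $w\in\A$ has a symmetric function $d_w\colon\A\times\A\to[0,\infty]$ that satisfies the triangle inequality, with
\[
d_w(x,y)<\infty \iff x\tr w \text{ and } y\tr w .
\]
Suppose also that $\lambda$ is a function from $\A\times\A$ to a well-ordered set with least element $0$. These data form a \emph{projection system} with constants $\xi$ and $\theta>0$ if they are $\G$--invariant and satisfy the following.
\begin{itemize}
\item[(P1)] If $y\in\st(x)$, then $\lambda(x,y)=0$, and $d_w(x,y)\leq\theta$ whenever $d_w(x,y)$ is finite.
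\item[(P2)] If $\theta<d_w(x,y)<\infty$, then $d_x(w,y)\leq\theta$ and $\lambda(x,w)<\lambda(x,y)$.
\item[(P3)] Given $x$ and $y$, only finitely many $w$ satisfy $\theta<d_w(x,y)<\infty$.
\item[(P4)] If $d_w(x,y)>\theta$ and $g\in\G$ fixes $\st(w)$ pointwise, then $\lambda(x,gy)\leq\lambda(x,y)$.
\end{itemize}
The axioms remain true when $\theta$ is increased.

\subsection{Spinning families, moves, and windmills}
Let $W\subseteq\A$, and let $R_w\leqslant\G$ be an infinite cyclic group for each $w\in W$. For $U\subseteq W$, write $H(U)=\grp{R_w\mid w\in U}$. We call $W$ an \emph{$L$--spinning family} if the following hold.
\begin{itemize}
\item[(S1)] For $h\in H(W)$ and $w\in W$, we have $hw\in W$ and $hR_wh^{-1}=R_{hw}$.
\item[(S2)] The group $R_w$ fixes $\st(w)$ pointwise and commutes with $R_v$ for $v\in W\cap\lk(w)$.
\item[(S3)] For all $x\in\A$ and all nontrivial $r\in R_w$, we have $d_w(x,rx)\geq L$.
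\item[(S4)] Each $b\in W$ has a set $\partial b\subseteq W\cap\lk(b)$, with $\st(b)\subseteq\st(v)$ for $v\in\partial b$, such that
\begin{align*}
d_b(x,gx)&\leq\theta &&\text{for } g\in H(\partial b),\ x\tr b,\\
d_w(x,gx)&\leq\theta &&\text{for } g\in R_bH(\partial b),\ w\in (W\cap\lk(b))\setminus\partial b,\ x\tr w .
\end{align*}
\end{itemize}
The set $\partial b$ is there because a partial pseudo-Anosov element may twist about the boundary of its support. A subset $U\subseteq W$ is \emph{closed} if it is $H(U)$--invariant. A closed subset is again an $L$--spinning family. If $U$ is closed and $b\in\A$, then $U\cap\lk(b)$ is closed.

\ip{Moves}
A \emph{$K$--move based at $z\in\A$} replaces $g\in\G$ by $sg$, where $s\in R_w$ and $d_w(z,gz)>K$. The value $\infty$ is allowed. We call $w$ the \emph{pivot}. For closed $U$, an element $g\in H(U)$ is \emph{$K$--reducible in $U$} if, for every $z$, some finite sequence of $K$--moves based at $z$ with pivots in $U$ takes $g$ to $1$. This property is invariant under conjugation in $H(U)$. We say that $U$ is \emph{$K$--reducible} if all elements of $H(U)$ are.

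\ip{Windmills}
A \emph{windmill} for $W$ is an increasing transfinite sequence of closed sets $W_\alpha$ that runs from $\emptyset$ to $W$, takes unions at limit ordinals, and has successor steps of the following form. Write $J_\alpha=H(W_\alpha)$. There is a vertex $b_\alpha\in W\setminus W_\alpha$ such that $J_{\alpha+1}=\grp{J_\alpha,R_{b_\alpha}}$ and $W_{\alpha+1}=J_{\alpha+1}\cdot(W_\alpha\cup\{b_\alpha\})$, and the natural map
\[
J_\alpha *_{C_\alpha}(C_\alpha\times R_{b_\alpha})\to J_{\alpha+1},\qquad\text{where } C_\alpha=H(W_\alpha\cap\lk(b_\alpha)),
\]
is an isomorphism.

\subsection{Three lemmas}
The first lemma is the usual local-to-global principle.

\begin{lemma}\label{lem:chain}
Let $m\geq2$, and suppose $2\theta<d_{w_i}(w_{i-1},w_{i+1})<\infty$ for $0<i<m$. Then $d_{w_0}(w_1,w_m)\leq\theta$. In particular, $w_0\neq w_m$.
\end{lemma}

\begin{proof}
We have $d_{w_1}(w_2,w_m)\leq\theta$, by (P1) if $m=2$ and by induction otherwise. So $\theta<d_{w_1}(w_0,w_m)<\infty$, and (P2) applies.
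\end{proof}

The second lemma converts a large angle on a periodic chain into a move at any base point.

\begin{lemma}\label{lem:axis}
Let $U$ be closed, $g\in H(U)$, $w\in U$, and $K'\geq\theta$. Suppose
\[
2K'+2\theta<d_w(g^{-1}w,gw)<\infty .
\]
If $sg$ is $K'$--reducible in $U$ for some $s\in R_w$, then so is $g$.
\end{lemma}

\begin{proof}
Fix $z$ and let $w_j=g^jw$. It suffices to find $j$ with $d_{w_j}(z,gz)>K'$, since a move with pivot $w_j$ then takes $g$ to $g^j(sg)g^{-j}$. We may assume $z\tr w_j$ for all $j$. Put
\[
E=d_w(g^{-1}w,gw),\qquad a_j=d_{w_j}(z,w_{j+1}),\qquad a_j'=d_{w_j}(w_{j-1},z).
\]
Then $a_j+a_j'\geq E>4\theta$. By Lemma~\ref{lem:chain} the $w_j$ are distinct, so (P3) gives $d_{w_j}(w_0,z)\leq\theta$ for large $|j|$. Using Lemma~\ref{lem:chain} again, we get $a_j\leq2\theta$ for $j\ll0$ and $a'_j\leq2\theta$ for $j\gg0$. Hence there is a least $j$ with $a_j\geq E/2$, and for this $j$ we have $a'_{j-1}\geq E/2$.

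By (P2), one of $a_{j-1}$ and $a_j'$ is at most $\theta$. Since $a_{j-1}=d_{w_j}(gz,w_{j+1})$ and $a'_{j-1}=d_{w_j}(w_{j-1},gz)$, we obtain
\[
d_{w_j}(z,gz)\geq\max\{a_j-a_{j-1},\ a'_{j-1}-a'_j\}\geq E/2-\theta>K'.\qedhere
\]
\end{proof}

The third lemma is the only place where (S4) is used.

\begin{lemma}\label{lem:cone}
Let $b\in W$, and let $V\subseteq W\cap\lk(b)$ be closed and $K'$--reducible, where $2\theta\leq K'<L-\theta$. Let $c\in H(V)$, let $r\in R_b$ be nontrivial, and let $z\in\A$. Some sequence of $(K'-\theta)$--moves based at $z$, with pivots in $V$, takes $rc$ to an element $rc'$ with $c'\in H(V)$ and $d_b(z,rc'z)>K'$. Moreover, $H(V)\cap R_b=1$.
\end{lemma}

\begin{proof}
If $z\in\st(b)$, no moves are needed. Otherwise, take a sequence of $K'$--moves $c=c_0,\dots,c_m=1$ based at $z$. Perform the same multiplications on $rc$, omitting those with pivot in $\partial b$. The group $H(\partial b)$ commutes with $R_b$ and $H(V)$, so after $i$ steps we have $r\zeta_ic_i$ with $\zeta_i\in H(\partial b)$. The element $r\zeta_i$ fixes the next pivot. By (S4), each multiplication that we perform is thus a $(K'-\theta)$--move. We end at $r\zeta_m$, and $d_b(z,r\zeta_mz)\geq L-\theta$ by (S3) and (S4).

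Suppose $rc=1$, and choose $z\tr b$. By (P1), a move applied to an element fixing $z$ has its pivot in $\st(z)$, so the result also fixes $z$. Thus $rc'z=z$ and $d_b(z,z)>K'$, contrary to (P1).
\end{proof}

\section{Proof of the main technical theorem}\label{sec:spin}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
Put $K_d=3^{\xi-d}K$. We show by induction on $d\leq\xi$ that a closed set $U$ whose cliques have at most $d$ vertices is $K_d$--reducible and has windmills as in the statement. This is trivial for $U=\emptyset$, and so for $d=0$.

Let $d\geq1$ and $o\in U$. By induction, $U\cap\lk(o)$ is $K_{d-1}$--reducible and has a windmill. We prolong this sequence of closed sets. The first vertex added is $o$, which produces $U\cap\st(o)$. From then on we add a vertex $b$ that minimizes $\lambda(o,b)$ among the vertices of $U$ not yet reached. Reducibility passes to increasing unions, so we need only treat one successor step.

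Let $V$ be the current term, which is $K_d$--reducible, and let $b$ be the next vertex. Put $J=H(V)$ and $C=H(V\cap\lk(b))$. By the induction on $d$, the set $V\cap\lk(b)$ is $K_{d-1}$--reducible. We must prove:
\begin{itemize}
\item[($*$)] every nontrivial element of $J*_C(C\times R_b)$ has an image in $\G$ that is nontrivial and is $K_d$--reducible in the next term.
\end{itemize}

Statement ($*$) holds for elements of $J$. It holds for $rc\in R_b\times C$ with $r\neq1$ by Lemma~\ref{lem:cone}: after the moves given there, a move with pivot $b$ removes $r$. Up to conjugacy, the remaining elements are the words
\begin{equation}\label{eq:word}
g=r_1j_1\cdots r_kj_k,\qquad k\geq1,\quad r_i\in R_b\setminus\{1\},\quad j_i\in J\setminus C .
\end{equation}
There are none if $b=o$, so we assume $U\cap\st(o)\subseteq V$.

\ip{Step 1: Legs}
Call $(p,x)$ a \emph{leg} if $p\in Jo$ and $\lambda(p,x)\leq\lambda(o,b)$. The group $J$ permutes the legs. They have three further properties.
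\begin{itemize}
\item[(a)] Every $x\in V$ belongs to a leg $(p,x)$.
\item[(b)] If $(p,x)$ is a leg, $w\in V$, $s\in R_w$, and $d_w(p,x)>\theta$, then $(sp,x)$ is a leg.
\item[(c)] If $(p,x)$ is a leg and $x\tr b$, then $d_b(p,x)\leq\theta$.
\end{itemize}
Property (a) follows from (P1) and the order in which vertices were added, and (b) follows from (P4). For (c), write $p=jo$. The vertex $j^{-1}b$ lies in $U\setminus V$. Hence $j^{-1}b\tr o$ and $\lambda(o,j^{-1}b)\geq\lambda(o,b)$. In other words, $p\tr b$ and $\lambda(p,b)\geq\lambda(o,b)\geq\lambda(p,x)$. Now (c) follows from (P2).

\ip{Step 2: If $j\in J\setminus C$, then $K_d<d_u(b,jb)<\infty$ for some $u\in V$}
Suppose that no such $u$ exists. Then none exists for any element of $CjC$. Consider a $K_d$--move based at $b$, with pivot in $V$, applied to some $j'\in CjC$. The pivot must lie in $\st(b)\cup\st(j'b)$. Since $b\notin V$, it lies in $V\cap\lk(b)$ or in $j'(V\cap\lk(b))$. So the result of the move is again in $CjC$. Since $j$ is $K_d$--reducible, we get $1\in CjC$, a contradiction.

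\ip{Step 3: Exposed vertices}
Call $x\in V$ \emph{exposed} if $x\tr b$ and no $w\in V$ satisfies $4\theta<d_w(b,x)<\infty$. The set of exposed vertices is $C$--invariant. We claim that, for any $z\in\A$, if some $u\in V$ satisfies $3\theta<d_u(b,z)<\infty$, then some exposed $u$ does.

Choose such a $u$ with $\lambda(b,u)$ least. Suppose $w\in V$ has $4\theta<d_w(b,u)<\infty$. By (P2) we have $\lambda(b,w)<\lambda(b,u)$ and $d_u(w,b)\leq\theta$. Thus $2\theta<d_u(w,z)<\infty$, and (P2) gives $d_w(u,z)\leq\theta$. Hence $3\theta<d_w(b,z)<\infty$, contradicting the choice of $u$.

\ip{Step 4: If $x$ and $y$ are exposed, there are legs $(p,x)$ and $(cp,y)$ with $c\in C$}
Consider triples $(p,j,c)\in Jo\times J\times C$ such that $(p,x)$ and $(jp,cy)$ are legs. They exist by (a). Choose one that minimizes the number of $K_d$--moves, based at $p$ with pivots in $V$, needed to take $j$ to $1$.

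Suppose $j\neq1$, and let $j\mapsto sj$ be the first move, with pivot $w$. In each of the following cases, the indicated triple needs fewer moves.
\begin{itemize}
\item If $d_w(p,x)>\theta$, use $(s^{-1}p,\,js,\,c)$.
\item If $d_w(jp,cy)>\theta$, use $(p,\,sj,\,c)$.
\item If $w\in\lk(b)$, use $(p,\,sj,\,sc)$.
\end{itemize}
The first two triples are admissible by (b). In the first case, the remaining moves are conjugated by $s^{-1}$. So none of these cases occurs, and $w$ is transverse to $x$, $b$, and $cy$. Since $x$ and $cy$ are exposed,
\[
d_w(p,jp)\leq d_w(p,x)+d_w(x,b)+d_w(b,cy)+d_w(cy,jp)\leq10\theta<K_d .
\]
This is impossible for a pivot. Thus $j=1$, and $(p,x)$ and $(c^{-1}p,y)$ are legs.

\ip{Step 5: A large angle in the star of $b$}
Let $x$ and $y$ be exposed, and let $r\in R_b$ be nontrivial. For a pair $(p,c)$ as in Step 4, Lemma~\ref{lem:cone} gives a sequence of $(K_{d-1}-\theta)$--moves based at $p$, with pivots in $V\cap\lk(b)$, from $rc$ to some $rc'$ with $d_b(p,rc'p)>K_{d-1}$. Let $\nu(x,r,y)$ be the least length of such a sequence, over all $(p,c)$. We claim that there is a vertex $w$ with
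\begin{equation}\label{eq:angle}
K_{d-1}-3\theta<d_w(x,ry)<\infty
\end{equation}
such that either
\begin{itemize}
\item[(i)] $w=b$, or
\item[(ii)] $w\in V\cap\lk(b)$, and $\nu(x,r,sy)<\nu(x,r,y)$ for some $s\in R_w$.
\end{itemize}

Take a minimizing pair $(p,c)$. If $\nu(x,r,y)=0$, then $d_b(p,rcp)>K_{d-1}$, and (c) gives \eqref{eq:angle} with $w=b$. Otherwise let $rc\mapsto rsc$ be the first move, with pivot $w$. If $d_w(p,x)>\theta$, then the pair $(s^{-1}p,cs)$ contradicts minimality. If $d_w(cp,y)>\theta$, then the pair $(p,sc)$ does. So both quantities are at most $\theta$. As $r$ fixes $w$ and $d_w(p,rcp)>K_{d-1}-\theta$, we obtain \eqref{eq:angle}. The pair $(p,sc)$ is admissible for $x$ and $sy$, which gives (ii).

\ip{Step 6: A periodic chain}
A \emph{frame} for $j\in J\setminus C$ is a pair $(y,x)$ of exposed vertices such that $3\theta<d_y(b,jb)<\infty$ and
\[
x=j^{-1}y\qquad\text{or}\qquad 3\theta<d_x(b,j^{-1}y)<\infty .
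\]
Frames exist. Steps 2 and 3 provide $y$, and if $j^{-1}y$ is not exposed, then Step 3 provides $x$. If $(y,x)$ is a frame for $j$ and $s\in C$, then $(sy,x)$ is a frame for $sj$.

Let $g$ be as in \eqref{eq:word}, with indices read modulo $k$. Choose a frame $(y_i,x_{i+1})$ for each $j_i$, and let $u_i$ be a vertex given by Step 5 for $(x_i,r_i,y_i)$. Define $g_i$ for $i\in\Z$ by $g_1=1$ and $g_{i+1}=g_ir_ij_i$, and put
\[
B_i=g_ib,\qquad w_i=g_iu_i,\qquad X_i=g_ix_i,\qquad Y_i=g_ir_iy_i .
\]
Then $w_{i+k}=gw_i$, $w_i\in\st(B_i)$, and $K_{d-1}-3\theta<d_{w_i}(X_i,Y_i)<\infty$.

We first check that $d_{w_{i+1}}(X_{i+1},Y_i)\leq\theta$. If $X_{i+1}=Y_i$, this is (P1). Otherwise $3\theta<d_{X_{i+1}}(B_{i+1},Y_i)<\infty$. Then $2\theta<d_{X_{i+1}}(w_{i+1},Y_i)<\infty$ by (P1), and (P2) applies.

In particular, $Y_i$ is transverse to both $w_i$ and $w_{i+1}$. Since $3\theta<d_{Y_i}(B_i,B_{i+1})<\infty$, we get $\theta<d_{Y_i}(w_i,w_{i+1})<\infty$. By (P2), both $d_{w_i}(Y_i,w_{i+1})$ and $d_{w_{i+1}}(Y_i,w_i)$ are at most $\theta$. Together these estimates give
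\[
K_{d-1}-6\theta<d_{w_i}(w_{i-1},w_{i+1})<\infty\qquad\text{for all } i .
\]
By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:periodic}
2K_d+2\theta<K_{d-1}-8\theta<d_{w_1}(g^{-1}w_1,gw_1)<\infty .
\end{equation}
Thus $gw_1\neq w_1$, and $g$ is nontrivial in $\G$.

\ip{Step 7: Reducibility}
We prove that $g$ is $K_d$--reducible by lexicographic induction on $(k,\nu(x_1,r_1,y_1))$, over all words \eqref{eq:word} equipped with frames. By \eqref{eq:periodic} and Lemma~\ref{lem:axis}, it suffices to find $s\in R_{w_1}$ with $sg$ reducible. Note that $w_1=u_1$.

In case (i) of Step 5, take $s=r_1^{-1}$. Then $sg$ is conjugate into $J$ or $C\times R_b$, or is conjugate to a word \eqref{eq:word} with smaller $k$. In case (ii), take the $s$ given there. Then $sg=r_1(sj_1)r_2\cdots r_kj_k$, and the frame $(sy_1,x_2)$ for $sj_1$ lowers $\nu$. This proves ($*$).
\end{proof}

\section{The group generated by a spinning family}\label{sec:algebra}

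In this section $W$ is as in Theorem~\ref{thm:spin}, $H=H(W)$, and $\Gamma=W/H$. Everything we prove applies equally to closed subsets of $W$.

\subsection{The quotient graph}
We lift short loops by bending, as in \cite{DHS}.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item The graph $\Gamma$ has no loops.
\item Let $b\in\A$ and $x,y\in W\cap\lk(b)$. If $x$ is equal (respectively, adjacent) to an $H$--translate of $y$, then it is equal (respectively, adjacent) to an $H(W\cap\lk(b))$--translate of $y$.
\item Every clique of $\Gamma$ is the image of a clique of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_k=hx_0$ be a path in $\A$, with $k\leq3$ and $h\in H$. We claim that $g_0\cdots g_kh=1$ for some $g_i\in H(W\cap\st(x_i))$. Induct on the number of $K$--moves based at $x_0$ needed to take $h$ to $1$. By (P1), the pivot of the first move $h\mapsto sh$ lies in some $\st(x_i)$. The inductive hypothesis for the path $x_0,\dots,x_i,sx_{i+1},\dots,sx_k$ gives
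\[
1=g_0\cdots g_i\,(sg_{i+1}s^{-1})\cdots(sg_ks^{-1})\,sh=g_0\cdots(g_is)g_{i+1}\cdots g_kh ,
\]
which proves the claim. Note that $g_i$ fixes $x_i$.

For $k=1$ the claim gives $x_0=x_1$, which proves (1). For (2), apply it to the path $y,b,x=hy$ or to the path $y,b,x,hy$. We find that $x$ is equal, respectively adjacent, to $g_1^{-1}y$. If $b\in W$, we may discard the $R_b$--factor of $g_1$, since it acts trivially on $\lk(b)$.

For (3), lift one vertex of the clique to $b$ and the others to $W\cap\lk(b)$. By (2), the latter span a clique in the quotient graph of the closed set $W\cap\lk(b)$. Now induct on the size of the clique.
\end{proof}

\subsection{Homology and presentation}
Fix a windmill, and let $t_\alpha$ generate $R_{b_\alpha}$. Then
\begin{equation}\label{eq:hnn}
J_{\alpha+1}=\grp{J_\alpha,t_\alpha\mid [t_\alpha,c]=1\text{ for }c\in C_\alpha}.
\end{equation}
Hence the $t_\alpha$ generate $H$ and form a basis of $H^{\ab}$. In particular, distinct $b_\alpha$ lie in distinct $H$--orbits. Every orbit in $W$ contains some $b_\alpha$, so we may identify the indices $\alpha$ with the vertices of $\Gamma$.

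\begin{proposition}\label{prop:homology}
The group $H$ has a presentation of the form in Theorem~\ref{thm:main}(1), with generators $t_\alpha$, and it satisfies Theorem~\ref{thm:main}(2).
\end{proposition}

\begin{proof}
Apply the preceding paragraph to $W_\alpha\cap\lk(b_\alpha)$. It gives a generating set $T_\alpha$ of $C_\alpha$ that is a basis of $C_\alpha^{\ab}$ and has one element for each $C_\alpha$--orbit. Each element of $T_\alpha$ is conjugate in $J_\alpha$ to some $t_\beta^{\pm1}$, where $\beta<\alpha$ is adjacent to $\alpha$ in $\Gamma$. Distinct elements give distinct $\beta$, by Lemma~\ref{lem:lift}(2) applied to $W_\alpha$. Therefore $\bigwedge^*C_\alpha^{\ab}\to\bigwedge^*J_\alpha^{\ab}$ is injective.

A classifying space for $J_{\alpha+1}$ is obtained by gluing $S^1\times BC_\alpha$ to $BJ_\alpha$ along $BC_\alpha$. Thus
\begin{equation}\label{eq:mv}
\Hom_k(J_{\alpha+1})=\Hom_k(J_\alpha)\oplus\big(t_\alpha\times \Hom_{k-1}(C_\alpha)\big).
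\end{equation}
The natural map to
\[
\textstyle\bigwedge^kJ_{\alpha+1}^{\ab}=\bigwedge^kJ_\alpha^{\ab}\oplus\big(t_\alpha\wedge\bigwedge^{k-1}J_\alpha^{\ab}\big)
\]
respects the two decompositions. We now induct on the clique number of $W$, which handles $C_\alpha$, and then on $\alpha$, taking direct limits at limit ordinals. We find that $\Hom_*(H)\to\bigwedge^*H^{\ab}$ is injective, and that $\Hom_*(H)$ is spanned by the fundamental classes of the groups $\prod_{w\in\sigma}R_w$, for cliques $\sigma$ of $W$. Lemma~\ref{lem:lift}(3) identifies the image.

The Salvetti complex gives the same description of $\Hom_*(A_\Gamma)$. The image is a direct summand of a free abelian group. By the universal coefficient theorem, $\Hom^*(H)$ and $\Hom^*(A_\Gamma)$ are therefore quotients of the ring $\Hom^*(H^{\ab})$ by the same ideal.

By \eqref{eq:hnn}, the relators $[t_\alpha,c]$ with $c\in T_\alpha$ present $H$. We have seen that they correspond to distinct edges $\{\beta,\alpha\}$ of $\Gamma$. By \eqref{eq:mv}, the corresponding classes $t_\alpha\wedge t_\beta$ span the image of $\Hom_2(H)$. Hence every edge occurs.
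\end{proof}

\subsection{Residual nilpotence}
The next lemma is a special case of a theorem of Leoni--Mart\'inez-P\'erez--Weigel on amalgams over retracts \cite[Theorem 6.3]{LMW}. We include a direct proof.

\begin{lemma}\label{lem:rtfn}
Let $J$ be residually torsion-free nilpotent, and let $\rho\colon J\to C$ be a retraction. Then $E=\grp{J,t\mid[t,C]=1}$ is residually torsion-free nilpotent.
\end{lemma}

\begin{proof}
We have $E=F\rtimes J$, where $F$ is free on the set $J/C$. It suffices to detect a given nontrivial $f\in F$. Let $J$ act on the group algebra $\Q J$ by $j\cdot a=ja\rho(j)^{-1}$. The map $e(jC)=j\rho(j)^{-1}$ is an equivariant injection of $J/C$ into $J\subseteq\Q J$.

Let $I$ be the augmentation ideal. By Jennings' theorem, $\bigcap_kI^k=0$; see \cite[Chapter VI]{Pas}. So for large $k$, the images under $e$ of the finitely many letters of $f$ are linearly independent in $M=\Q J/I^k$. Let $T$ be the tensor algebra of $M$, truncated above degree $m$. Then $E$ acts on $T$, with $J$ acting by algebra automorphisms and the letter $jC$ acting as left multiplication by $1+e(jC)$, where $e(jC)$ has degree one. By the Magnus embedding, $f$ acts nontrivially for large $m$.

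The group $J$ acts trivially on each $I^i/I^{i+1}$. Hence $E$ acts trivially on the successive quotients of a finite filtration of the rational vector space $T$. Its image is therefore torsion-free and nilpotent.
\end{proof}

\begin{proposition}\label{prop:rtfn}
The group $H$ is residually torsion-free nilpotent.
\end{proposition}

\begin{proof}
In any windmill, $J_\alpha$ is a retract of the whole group: send $t_\beta$ to $1$ for $\beta\geq\alpha$. Apply the last sentence of Theorem~\ref{thm:spin} to $W_{\alpha+1}$, with $o=b_\alpha$. It shows that $C'=H(W_{\alpha+1}\cap\lk(b_\alpha))$ is a retract of $J_{\alpha+1}$ and meets $R_{b_\alpha}$ trivially. The group $C'$ contains $C_\alpha$ and centralizes $t_\alpha$. By \eqref{eq:hnn}, the centralizer of $t_\alpha$ in $J_{\alpha+1}$ is $C_\alpha\times R_{b_\alpha}$. Hence $C'=C_\alpha$, and $C_\alpha$ is a retract of $J_\alpha$.

We now induct on $\alpha$. Lemma~\ref{lem:rtfn} handles successor steps. At a limit ordinal, each element lies in an earlier $J_\alpha$, which is a retract.
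\end{proof}

\subsection{Right-angled Artin groups}
We use the following result \cite[Theorem 1.6 and the remark after it]{CMM}. Let a group act on a set, preserving real-valued functions $d_Y(X,Z)$ that are defined for $X,Z\neq Y$, are symmetric, and satisfy the triangle inequality. Suppose that $\min\{d_Y(X,Z),d_Z(X,Y)\}\leq\theta'$ always, and that for fixed $X$ and $Z$ only finitely many $Y$ have $d_Y(X,Z)>\theta'$. There is a constant $L_0(\theta')$ with the following property. Let $\{R_Y\}$ be an equivariant family of subgroups of the stabilizers, with $d_Y(Z,hZ)\geq L_0(\theta')$ for $Z\neq Y$ and nontrivial $h\in R_Y$. Then the group they generate is the free product of the $R_Y$ over a suitable set of representatives of its orbits.

\begin{proposition}\label{prop:raag}
If $K\geq L_0(5\theta)$ and $W$ has no induced path on four vertices, then $H\cong A_\Gamma$.
\end{proposition}

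\begin{proof}
It is standard that a finite connected graph with at least two vertices and no induced path on four vertices is a join. The same holds for infinite graphs of finite clique number. Indeed, if such a graph and its complement were both connected, there would be finite sets $X_1\subsetneq X_1'\subsetneq X_2\subsetneq\cdots$, with $X_i$ connected and $X_i'$ connected in the complement. Each $X_i'$ would lie in one factor of the join $X_{i+1}$, so the clique numbers would be unbounded.

We induct on the clique number of $W$. The case of at most one vertex is clear. Suppose next that $W$ is the join of $W'$ and $W''$. These are closed, have smaller clique number, and $\Gamma$ is the join of their quotient graphs. By Proposition~\ref{prop:homology}, the surjection $H(W')\times H(W'')\to H$ is bijective on $\Hom_1$ and surjective on $\Hom_2$. By Stallings' theorem \cite{Sta}, it is then an isomorphism modulo each term of the lower central series. Its domain is residually nilpotent by Proposition~\ref{prop:rtfn}, so it is an isomorphism. This settles the connected case.

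Finally, suppose $W$ is disconnected. Its components are closed and have diameter at most $2$. For components $X,Z\neq Y$, put
\[
d_Y(X,Z)=\sup\{d_w(x,z)\mid w\in Y,\ x\in X,\ z\in Z\}.
\]
By (P1), changing $x$ and $z$ changes $d_w(x,z)$ by at most $4\theta$, so the supremum is finite by (P3). If $d_Y(X,Z)>5\theta$, then some $w\in Y$ has $d_w(x,z)>\theta$ for all $x\in X$ and $z\in Z$. By (P3) this happens for only finitely many $Y$. By (P2) and (P1) it implies $d_Z(X,Y)\leq3\theta$.

For nontrivial $h\in H(Y)$, the reducibility of $Y$ gives $d_Y(Z,hZ)>K$. So $H$ is the free product of the groups $H(Y)$ over a set of orbit representatives. A nontrivial free factor is its own normalizer, so $\Stab_H(Y)=H(Y)$. Thus $\Gamma$ is the disjoint union of the graphs $Y/H(Y)$, and the connected case finishes the proof.
\end{proof}

\section{Projection systems from subsurface projections}\label{sec:mcg}

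Let $\F$ be a finite set of mapping classes with connected supports. Let $\A$ consist of all essential nonperipheral curves and all $\Mod(S)$--translates of the axes of elements of $\F$, with adjacency given by disjointness of supports. We call the vertices that are not curves \emph{pseudo-Anosov axes}. Cliques have at most $\xi=3g-3+p+b$ vertices, and every vertex is transverse to some curve.

A maximal clique consists of a multicurve and one pseudo-Anosov axis on each complementary component that is not a pair of pants. The mapping classes supported on such a component act with finitely many orbits on the axes having that support. Hence $\Mod(S)$ has finitely many orbits of cliques.

\begin{proposition}\label{prop:system}
With the functions $d_w$ and $\lambda$ defined below, $\A$ is a projection system for $\Mod(S)$.
\end{proposition}

In this section, ``bounded,'' ``close,'' and ``far'' refer to constants that depend only on $S$ and $\F$. For a connected nonannular subsurface $Y$, let $\A(Y)$ consist of the nonperipheral curves of $Y$ and the pseudo-Anosov axes supported in $Y$.

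\subsection{Projections}
We use the curve graphs $\C(Y)$, the graph of complete clean markings, and the subsurface projections $\pi_Y$ of Masur--Minsky \cite{MM1,MM2}. Curve graphs are hyperbolic, pseudo-Anosov elements act on them with positive translation length, and $\pi_Y$ is coarsely Lipschitz on the connected marking graph. The bounded geodesic image theorem says that a geodesic of $\C(Y)$, all of whose vertices cut a proper subsurface $Z$, has bounded image in $\C(Z)$.

For each $a\in\A$ choose, equivariantly, a $\Stab(a)$--orbit $P_a$ of markings whose bases contain the nonperipheral curves of $\partial Y_a$. If $a$ is a curve, let $\pi_a$ be the annular projection. If $a$ is the axis of a partial or full pseudo-Anosov element $f$, put $Q_a=\pi_{Y_a}(P_a)$. Modulo elements that act trivially on $\C(Y_a)$, the group $\grp f$ has finite index in $\Stab(a)$ \cite{McC}. So $Q_a$ is a finite union of $\grp f$--orbits, and the sets $Q_a$ are uniformly quasiconvex. Let $\pi_a$ be $\pi_{Y_a}$ followed by nearest-point projection to $Q_a$.

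The maps $\pi_a$ are equivariant and uniformly coarsely Lipschitz. For $x,y\tr w$, define
\[
d_w(x,y)=\diam\pi_w(P_x\cup P_y).
\]
We will use the following fact.
\begin{itemize}
\item[($\dagger$)] Let $w\in\A(Y)$. If $\pi_w(\mu)$ and $\pi_w(\mu')$ are far apart, then every geodesic of $\C(Y)$ from $\pi_Y(\mu)$ to $\pi_Y(\mu')$ passes close to $\pi_Y(P_w)$.
\end{itemize}
For $Y_w\neq Y$ this follows from the bounded geodesic image theorem. For $Y_w=Y$ it is a standard property of quasiconvex subsets of hyperbolic spaces.

\begin{lemma}\label{lem:proj}
Let $x\tr w$. Then $\pi_w(P_x)$ is bounded. For each marking $\mu$, either $\pi_w(\mu)$ is close to $\pi_w(P_x)$, or $\pi_x(\mu)$ is close to $\pi_x(P_w)$.
\end{lemma}

\begin{proof}
If a curve of $\partial Y_x$ cuts $Y_w$, the first statement holds because all markings in $P_x$ contain this curve. Otherwise $x$ is the axis of a pseudo-Anosov element $f$ of $Y=Y_x$, and $w\in\A(Y)$. If $Y_w=Y$, then $Q_x$ and $Q_w$ are distinct members of finitely many orbits of quasi-axes of weakly properly discontinuous elements \cite{BF}. Such quasi-axes have uniformly bounded projections to one another \cite[Lemma 4.46]{DGO}; see also \cite[Proposition 3.1]{CMM}.

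Suppose $Y_w\neq Y$. The restrictions to $Y$ of the markings in $P_x$ form finitely many $\grp f$--orbits, so it suffices to bound $\{\pi_w(f^i\mu)\}_{i\in\Z}$ for one $\mu\in P_x$. The sequence $\pi_Y(f^i\mu)$ is a uniform quasigeodesic. It is therefore close to the bounded set $\pi_Y(P_w)$ only within an interval of bounded length. On that interval we use that $\pi_w$ is coarsely Lipschitz, and on either side of it we use ($\dagger$).

For overlapping supports, the second statement follows from Behrstock's inequality \cite{Beh}, which is the same statement for $\pi_{Y_w}$ and $\pi_{Y_x}$. Otherwise, by symmetry, $w\in\A(Y)$ with $Y=Y_x$. Take a shortest geodesic from $\pi_Y(\mu)$ to $Q_x$. If $\pi_w(\mu)$ is far from $\pi_w(P_x)$, then this geodesic passes close to $\pi_Y(P_w)$, by ($\dagger$). All of its points project close to $\pi_x(\mu)$, so $\pi_x(P_w)$ is close to $\pi_x(\mu)$.
\end{proof}

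There are finitely many orbits of edges, so $P_x$ and $P_y$ come within bounded distance of each other when $x$ and $y$ are adjacent. With Lemma~\ref{lem:proj}, this gives the assertion about $d_w$ in (P1). In particular, $x\tr y$ whenever $d_w(x,y)$ is large and finite. Applying Lemma~\ref{lem:proj} with $\mu\in P_y$ then gives the assertion about $d_x$ in (P2).

\subsection{Graphs on links}
For a nonmaximal clique $\sigma$, possibly empty, let $\lk(\sigma)$ be the set of vertices adjacent to all of $\sigma$. It is the join of a clique of boundary curves of supports of elements of $\sigma$ and the sets $\A(Y)$, for the components $Y$ of the complement of these supports. So $\lk(\sigma)$ is a single vertex, a nontrivial join, or a set $\A(Y)$.

In the first two cases, let $X_\sigma$ be the graph $\lk(\sigma)$. In the third case, we form $X_\sigma$ by adding edges to $\lk(\sigma)$. We join each axis $a$ with $Y_a=Y$ to the curves of $Q_a$, and if $\C(Y)$ is a Farey graph we add its edges. Each $X_\sigma$ is connected, and there are finitely many $\Mod(S)$--orbits of pairs consisting of a clique $\sigma$ and an edge of $X_\sigma$. Similar augmented links appear in \cite{BHMS}.

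\begin{lemma}\label{lem:near}
There is a $D\geq1$ with the following property. If $v,v',w\in\lk(\sigma)$ and $D<d_w(v,v')<\infty$, then every geodesic of $X_\sigma$ from $v$ to $v'$ passes within distance $D$ of $w$.
\end{lemma}

\begin{proof}
We may assume $\lk(\sigma)=\A(Y)$, since otherwise $X_\sigma$ has diameter at most $2$. Let $\widehat\C$ be obtained from $\C(Y)$ by making each $Q_a$ with $Y_a=Y$ into a clique. Coning off uniformly quasiconvex sets yields a hyperbolic graph, in which the original geodesics are at bounded Hausdorff distance from geodesics \cite[Proposition 2.6]{KR}. The inclusion of the curves is a quasi-isometry $\widehat\C\to X_\sigma$, with coarse inverse $u\mapsto\pi_Y(P_u)$.

Take $\mu\in P_v$ and $\mu'\in P_{v'}$. If $D$ is large, then by Lemma~\ref{lem:proj} and ($\dagger$), a geodesic of $\C(Y)$ from $\pi_Y(\mu)$ to $\pi_Y(\mu')$ passes close to $w$ in $X_\sigma$. It is at bounded Hausdorff distance from any geodesic of $X_\sigma$ from $v$ to $v'$.
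\end{proof}

\subsection{Galleries}
A \emph{chamber} is a maximal clique with an ordering of its vertices. Consider triples $(\sigma,u,v)$, where $\sigma$ is an ordered nonmaximal clique and $u,v$ are adjacent in $X_\sigma$. For one triple in each of the finitely many $\Mod(S)$--orbits, choose a chamber beginning with $(\sigma,u)$ and a chamber beginning with $(\sigma,v)$. We declare this pair, and each of its translates, to be \emph{adjacent of type $|\sigma|+1$}.

A \emph{gallery} is a finite sequence of chambers in which consecutive ones are adjacent. Its \emph{length} is $(m_1,\dots,m_\xi)$, where $m_i$ counts the steps of type $i$. We order lengths lexicographically. This is a well-ordering compatible with addition, so a subgallery of a shortest gallery is shortest. Define $\lambda(x,y)$ to be the least length of a gallery from a chamber containing $x$ to a chamber containing $y$. Shortest galleries play the role of the hierarchies of \cite{MM2}.

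Downward induction on $|\sigma|$ shows that any two chambers beginning with $\sigma$ are joined by a gallery of chambers beginning with $\sigma$. Moreover, its entries in position $|\sigma|+1$ can be made to trace any prescribed path in $X_\sigma$ with the correct endpoints. In particular, $\lambda$ is defined. It also follows that, in a shortest gallery between two such chambers, all chambers begin with $\sigma$ and the entries in position $|\sigma|+1$ trace a geodesic of $X_\sigma$.

\begin{lemma}\label{lem:gallery}
There is an $M$ such that, if $M<d_w(x,y)<\infty$, then every shortest gallery from a chamber containing $x$ to a chamber containing $y$ includes a chamber containing $w$.
\end{lemma}

\begin{proof}
A chamber not containing $w$ contains a vertex $u\tr w$, by maximality. Define its \emph{shadow} to be the union of the sets $\pi_w(P_u)$ over such $u$. There are finitely many orbits of chambers and of adjacent pairs of chambers. By Lemma~\ref{lem:proj}, shadows are therefore bounded, and adjacent chambers have close shadows.

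Consider a shortest gallery in which no chamber contains $w$ and every chamber begins with $\sigma$. We bound the distance between the shadows of its ends by downward induction on $|\sigma|$. The case $\sigma=\emptyset$ is the lemma. If some vertex of $\sigma$ is transverse to $w$, then all the shadows meet. This covers maximal $\sigma$.

Otherwise $w\in\lk(\sigma)$. Let $v_0,\dots,v_m$ be the geodesic traced in $X_\sigma$. The gallery is divided into blocks, the $i$th of which is a shortest gallery of chambers beginning with $(\sigma,v_i)$. The indices $i$ with $v_i$ within distance $D$ of $w$ lie in an interval of at most $2D+1$ integers. Each block in this interval contributes a bounded amount, by induction. Outside the interval there are at most two subsegments of the geodesic. Their vertices are transverse to $w$, and by Lemma~\ref{lem:near} the endpoints of each have $d_w$--distance at most $D$. The total is bounded.
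\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Take $\theta\geq M$ large enough for the assertions already verified. If $y\in\st(x)$, then some chamber contains both, so $\lambda(x,y)=0$.

Suppose $\theta<d_w(x,y)<\infty$, and fix a gallery realizing $\lambda(x,y)$. By Lemma~\ref{lem:gallery}, one of its chambers contains $w$. This proves (P3). That chamber is not the last one, since $w\tr y$. Hence $\lambda(x,w)<\lambda(x,y)$, which completes (P2). If $g$ fixes $\st(w)$ pointwise, then it fixes that chamber. Applying $g$ to all later chambers gives a gallery of the same length from $x$ to $gy$. This proves (P4) when $d_w(x,y)$ is finite. When it is infinite, $g$ fixes $x$ or $y$, and $\lambda(x,gy)=\lambda(x,y)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the projection system of Proposition~\ref{prop:system}, and let $W=\Delta\subseteq\A$. For $f\in\F$, $h\in G$, and $w=h\,a(f)$, put $R_w=\grp{hf^nh^{-1}}$. This is well defined because $\F$ is $G$--independent and its elements are NEC in $G$. We have $H(W)=H$, and (S1) holds. Since $R_w$ is supported on $Y_w$, (S2) holds as well.

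For (S4), let $\partial b$ be empty if $b$ is a curve. Otherwise, let it be the set of curves of $\partial Y_b$ that lie in $W$. Clearly $\st(b)\subseteq\st(v)$ for $v\in\partial b$. Each inequality in (S4) bounds $d_u(x,gx)$, where $g$ has support disjoint from $Y_u$. If $g$ is trivial or $u$ is a pseudo-Anosov axis, then $g$ acts trivially on $\C(Y_u)$, and Lemma~\ref{lem:proj} gives the bound.

In the remaining case, $g$ is supported on $Y_b$, and $u$ is a nonperipheral curve of the complement of $Y_b$. Then $g$ fixes a curve $c$ crossing $u$ and commutes with $T_u$, so it fixes every $T_u^k(c)$. The projections of these curves are uniformly coarsely dense in $\C(Y_u)$. Hence $g$ moves every point of $\C(Y_u)$ a bounded distance. So (S4) holds after an increase of $\theta$ that is independent of $G$ and $n$.

Let $K=\max\{11\theta,L_0(5\theta)\}$ and $L=3^{\xi+1}K$. Let $\tau>0$ be the least translation length of an element of $\F$ on the curve graph of its support. By equivariance, $d_w(x,rx)\geq n\tau$ for nontrivial $r\in R_w$. So (S3) holds for $n\geq N=L/\tau$. The theorem now follows from Lemma~\ref{lem:lift} and Propositions~\ref{prop:homology}, \ref{prop:rtfn}, and~\ref{prop:raag}.
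\end{proof}

\section{Applications and counterexamples}\label{sec:apps}

\subsection{Arbitrary mapping classes}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Let $h$ be a partial or full pseudo-Anosov element, with axis $a$ and support $Y$. Let $B$ be the free abelian group generated by $h$ and the twists about $\partial Y$. We first find an element of $B$ with axis $a$ that is NEC in $\Mod(S)$.

The elements of $\Stab(a)$ supported on $Y$ form a normal subgroup, in which $B$ has finite index \cite{McC}. So some finite-index subgroup $B'$ of $B$ is normal in $\Stab(a)$. The group generated by $B$ and the classes supported off $Y$ has finite index in $\Stab(a)$ and centralizes $B$. Thus $\Stab(a)$ acts on $B'\otimes\Q$ through a finite group. The twists span an invariant hyperplane, which has an invariant complementary line by Maschke's theorem. Any nontrivial element $h_a\in B'$ on this line is NEC.

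Choose the elements $h_a$ equivariantly, up to inversion. Every element with axis $a$ has a power that is a product of a power of $h_a$ and twists about $\partial Y$. By the Nielsen--Thurston classification, there is therefore an $m>0$ such that each element of $\F^{(m)}$ is a product of commuting powers of Dehn twists and elements $h_a$.

Let $\F'$ contain one such twist or element for each orbit of axes that occurs. Then $\F'$ satisfies the hypotheses of Theorem~\ref{thm:main} with $G=\Mod(S)$; let $N'$ be an integer as given there. For every $k$, the set $\F^{(mk)}$ lies in the normal closure of $(\F')^{(k)}$. So Theorem~\ref{thm:main}(3) gives the corollary with $N=mN'$.
\end{proof}

\subsection{Which hypotheses are needed?}\label{sec:limits}

\ip{Connected supports}
Let $G=F\times F'$, where $F=\grp{a,b}$ and $F'=\grp{a',b'}$ are free groups of rank two, generated by Dehn twists and supported on disjoint subsurfaces. Fix $n\geq1$ and let $H=\ncl{(aa')^n}_G$. We show that $\Hom_2(H)\to\Hom_2(H^{\ab})$ is not injective.

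Let $P=\ncl{a^n}_F$ and $P'=\ncl{(a')^n}_{F'}$. The group $H$ is generated by the products $xx'$, with $x$ conjugate to $a^n$ and $x'$ conjugate to $(a')^n$. It is the kernel of the map $P\times P'\to\Z$ that sends each $x$ to $1$ and each $x'$ to $-1$. Let $\phi$ be conjugation by $a^n$. On a generator $xx'$, it agrees with conjugation by $a^nx'\in H$. So $\phi$ acts trivially on $H^{\ab}$.

On the other hand, $\Hom_3(P\times P')=0$, so the Wang sequence shows that $\phi_*-1$ is injective on $\Hom_2(H)$. The commuting elements $[a^n,b]$ and $[(a')^n,b']$ define a class $z\in\Hom_2(H)$ whose image in $P^{\ab}\otimes(P')^{\ab}$ is nonzero. Hence $(\phi_*-1)z$ is a nonzero element of the kernel.

\ip{The NEC condition}
Let $Y\subsetneq S$ be a one-holed torus, let $c$ and $d$ be curves in $Y$ meeting once, and let $G=\grp{T_c,T_d}$. Put $f=T_cT_d^{-1}T_{\partial Y}$. After collapsing $\partial Y$, the element $f$ generates a normal subgroup of its elementary closure in $\mathrm{SL}_2(\Z)$. However, $T_cT_dT_c$ conjugates $f$ to $f^{-1}T_{\partial Y}^2$. So for every $n\geq1$, the group $\ncl{f^n}_G$ contains $\grp{f^n,T_{\partial Y}^{2n}}\cong\Z^2$, although $\Delta$ has no edges.

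\ip{Large powers}
Let $S$ be closed of genus $g$ divisible by $4$, and let $c$ cut $S$ into two halves of genus $g/2$. For $\F=\{T_c\}$ and $G=\Mod(S)$, the graph $\Delta$ has no edges. We show that $H=\ncl{T_c^2}_G$ is nevertheless not free.

Choose a four-holed sphere whose four complementary components have genus $g/4$. It supports a lantern relation $xyz=m$, where $x$, $y$, and $z$ are conjugates of $T_c$ and $m$ is the boundary multitwist. Modulo $H$, the elements $x$, $y$, and $z$ have trivial squares and commute with $m$. Hence $(xy)^2=m^2$ modulo $H$. Conjugation by $x$ inverts the left side and fixes the right side, so $m^4\in H$. Thus $H$ contains $\grp{x^2,m^4}\cong\Z^2$.

\end{document}
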